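\documentclass[a4paper,11pt,leqno]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\addtocounter{section}{-1}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EQ}{\mathbb{E}_{\mathbb{Q}}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\has}{h_{\mathrm{as}}}
\newcommand{\cross}{B(0,L)\stackrel{\geq h}{\longleftrightarrow}S(0,2L)}

\title{\large\textbf{A SHORT PROOF OF THE HIGH-DIMENSIONAL ASYMPTOTICS\\
FOR GAUSSIAN FREE FIELD LEVEL-SET PERCOLATION}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
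\maketitle

\begin{abstract}
Drewitz and Rodriguez showed that the critical levels $h_*(d)$ and $h_{**}(d)$ for level-set percolation of the Gaussian free field on $\Z^d$ are equivalent to $\sqrt{2\log d}$ as $d\to\infty$, so that the critical density is $1/d^{1+o(1)}$. We give a short proof, which includes their statement on percolation in a slab and needs neither decoupling inequalities, sprinkling nor isoperimetry. Together with Kesten's theorem on Bernoulli percolation, the same estimates show that the critical density is in fact equivalent to $1/(2d)$.
\end{abstract}

\section{Introduction}

The level sets of the Gaussian free field on $\Z^d$, $d\geq3$, are a basic example of a percolation model with non-summable correlations. Their study goes back to Lebowitz and Saleur \cite{LS} and to Bricmont, Lebowitz and Maes \cite{BLM}. The critical level is now known to be finite \cite{RS} and positive \cite{DPR} for every $d\geq3$, and the transition is sharp \cite{DGRS}. Drewitz and Rodriguez \cite{DR} located the transition in high dimension. The purpose of this note is to give a simpler proof of their result.

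We first fix the setting. Let $g$ be the Green function of discrete-time simple random walk on $\Z^d$, and write $g(0)=g(0,0)$. Under $\PP$, let $(\varphi_x)_{x\in\Z^d}$ be the centered Gaussian field with covariance $g$, and put $E^{\geq h}=\{x\in\Z^d;\ \varphi_x\geq h\}$. The two critical levels of interest are
\begin{align}
h_*(d)&=\inf\big\{h\in\R;\ \PP[0\stackrel{\geq h}{\longleftrightarrow}\infty]=0\big\},\\
h_{**}(d)&=\inf\big\{h\in\R;\ \lim_{L\to\infty}\PP[\cross]=0\big\}.
\end{align}
The arrows denote connection by a nearest-neighbor path in $E^{\geq h}$, and $B(0,L)$, $S(0,L)$ are the ball and the sphere for the $\ell^\infty$-norm. Clearly $h_*\leq h_{**}$. (Equality holds by \cite{DGRS}, but we do not use this.) With
\begin{equation}
\has(d)=\sqrt{2g(0)\log d},
\end{equation}
the results of \cite{DR} are the following three theorems.

\begin{theorem}\label{T:density}
As $d\to\infty$,
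\begin{equation}
\PP[\varphi_0\geq h_*(d)]=d^{-1+o(1)}.
\end{equation}
\end{theorem}

\begin{theorem}[Upper bound]\label{T:upper}
\begin{equation}
\limsup_{d\to\infty}h_{**}(d)/\has(d)\leq1.
\end{equation}
\end{theorem}

\begin{theorem}[Lower bound]\label{T:lower}
For $\varepsilon>0$ and $d\geq c(\varepsilon)$,
\begin{equation}\label{E:slab}
\PP\big[E^{\geq(1-\varepsilon)\has}\cap(\Z^2\times\{0,1\}^{d-2})\text{ has an infinite component}\big]=1.
\end{equation}
In particular, $\liminf_{d\to\infty}h_*(d)/\has(d)\geq1$.
\end{theorem}

Beyond elementary probability, our proofs of these theorems take only two facts from the literature: the FKG inequality, and the existence of a supercritical phase for Bernoulli site percolation on $\Z^2$. If one also admits Kesten's theorem \cite{Ke} that the critical parameter of Bernoulli site percolation satisfies
\begin{equation}\label{E:Kesten}
p_c(\Z^k)\sim\frac1{2k}\quad\text{as }k\to\infty
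\end{equation}
(where $\sim$ means that the ratio tends to $1$), the same estimates give a sharper statement, which to our knowledge is new.

\begin{theorem}\label{T:sharp}
As $d\to\infty$,
\begin{equation}\label{E:sharp}
\PP[\varphi_0\geq h_*(d)]\sim\frac1{2d}\quad\text{and}\quad h_*(d)^2=2\log d-\log\log d-\log\pi+o(1),
\end{equation}
and the same holds for $h_{**}(d)$.
\end{theorem}

Let us compare the proofs. In \cite{DR}, the upper bound comes from a renormalization scheme with sprinkled decoupling inequalities, started by a separate local connectivity estimate. The lower bound uses a second renormalization scheme, a comparison with a Galton--Watson process, and the construction of giant components in hypercubes by isoperimetry and sprinkling. This plan is modeled on \cite{ABS} for Bernoulli percolation and on \cite{S1,S2} for random interlacements. The only other proof we know of concerns the upper bound and is pointed out in \cite{DR}. It uses Lupu's coupling \cite{Lu} to reduce the claim to \cite{S2}, where a similar renormalization is carried out.

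Our upper bound is a single union bound. From any long path we extract a \emph{skeleton}, by making jumps of prescribed lengths along it. Almost all jumps have length one, so there are only about $(2d)^n$ skeletons with $n$ points and a given start. The rare long jumps spread the skeleton out, and as a result it is hardly more likely to lie in $E^{\geq h}$ than if the field were independent. The idea of replacing decoupling by a potential-theoretic estimate for a spread-out subset of the path is due to R\'ath \cite{Ra}, whose work on interlacements is the closest precedent; see \cite{GRS,CLN} for related arguments for the free field. R\'ath uses the leaves of an embedded binary tree, which costs a factor exponential in $d$ per point. What we add is a selection rule that lowers this factor to $(2+o(1))d$.

For the lower bound we restrict the field to $\Z^k\subset\Z^d$, with $k$ a fixed fraction of $d$. The walk leaves $\Z^k$ forever with probability bounded away from zero, so the restricted field is effectively massive. This device comes from Rodriguez and Sznitman \cite[Section 3]{RS}, who use it with $k=3$. We show by a maximum principle that the level set in $\Z^k$ dominates Bernoulli percolation of asymptotically the same density. An infinite cluster in the slab is then found greedily, by an exploration in the style of Grimmett and Marstrand \cite{GM} (see also \cite{GPS}). One open path in each hypercube takes the place of the giant component.

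Section \ref{S:prelim} contains one random walk estimate and some classical Gaussian facts. Theorem \ref{T:upper} is proved in Section \ref{S:upper}. Theorem \ref{T:lower} is proved in Section \ref{S:lower}, at the end of which we deduce Theorems \ref{T:density} and \ref{T:sharp}.

Throughout, $c$ is a positive constant that may vary from line to line, while $c_0$ is fixed. Constants depend only on the parameters displayed, and never on $d$.

\section{Notation and useful results}\label{S:prelim}

We write $|\cdot|_1$ for the $\ell^1$-norm and identify $\Z^k$ with $\Z^k\times\{0\}^{d-k}$. Under $P_x$, $(X_t)_{t\geq0}$ is simple random walk on $\Z^d$ started at $x$, so that $g(x,y)=\sum_{t\geq0}P_x[X_t=y]$. We set $H_K=\inf\{t\geq0;\ X_t\in K\}$ and $\widetilde H_K=\inf\{t\geq1;\ X_t\in K\}$. Let $\Psi(s)$ be the probability that a standard Gaussian variable exceeds $s$. The function $\Psi$ is convex on $[0,\infty)$, and
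\begin{equation}\label{E:tail}
\Psi(s)\sim\psi(s)\stackrel{\text{def.}}{=}\frac{e^{-s^2/2}}{s\sqrt{2\pi}}\quad\text{as }s\to\infty.
\end{equation}
In particular,
\begin{equation}\label{E:shift}
\Psi(s+\eta)\sim\Psi(s)\quad\text{if }s\to\infty\text{ and }s\eta\to0.
\end{equation}

The \emph{energy} of a finite non-empty set $K\subset\Z^d$ is $\En(K)=\sum_{x,y\in K}g(x,y)$. We call $K$ \emph{thin} if
\begin{equation}\label{E:thin}
|\{y\in K;\ |y-x|_1\leq t\}|\leq2d^2t\quad\text{for all $x\in K$ and all integers $t\geq1$}.
\end{equation}

\begin{lemma}\label{L:energy} $(d\geq9)$ Every thin set $K$ satisfies
\begin{equation}\label{E:energy}
\En(K)\leq(1+c_0d^{-1/6})\,|K|.
\end{equation}
In particular, taking $K=\{0\}$,
\begin{equation}\label{E:g0}
1\leq g(0)\leq1+c_0d^{-1/6}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta$ be uniform on $[-\pi,\pi]^d$, write $E$ for the corresponding expectation, and put $Z=d^{-1}\sum_{j=1}^d\cos\theta_j$. We claim that
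\begin{equation}\label{E:moments}
E[Z^{12}]\leq cd^{-6}\quad\text{and}\quad E[(1-|Z|)^{-4}]\leq c.
\end{equation}
(Such bounds are standard, see e.g.\ \cite{HHS}; a convexity argument like the one below appears in \cite{KLS}.) The variables $\cos\theta_j$ are independent, centered and bounded by $1$. When $(\sum_j\cos\theta_j)^{12}$ is expanded, only the terms in which no index occurs exactly once contribute to the mean, and there are at most $cd^6$ of them. This gives the first bound. Next, $Z$ is the mean of the $d$ averages of nine cyclically consecutive cosines, and $s\mapsto(1-|s|)^{-4}$ is convex on $(-1,1)$. The second expectation is therefore at most its value for $d=9$. This value is finite, because on the nine-dimensional torus $1-|Z|$ vanishes only at $0$ and $(\pi,\dots,\pi)$, and is at least a constant times the squared distance to these points.

Let $F=|K|^{-1}|\sum_{x\in K}e^{i\theta\cdot x}|^2$, so that $E[F]=1$. Since $P_x[X_t=y]=E[Z^te^{i\theta\cdot(x-y)}]$, we have
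\[
\frac{\En(K)}{|K|}=1+\sum_{t\geq1}a_t,\qquad\text{where}\quad a_t=\frac1{|K|}\sum_{x,y\in K}P_x[X_t=y]=E[Z^tF].
\]
The probability $P_x[X_t=y]$ is at most $E[|Z|^t]$, and it vanishes if $|x-y|_1>t$. By \eqref{E:thin}, the Cauchy--Schwarz inequality and \eqref{E:moments},
\[
\sum_{t\geq6}a_t\leq2d^2\sum_{t\geq6}t\,E[|Z|^t]\leq12d^2\,E\Big[\frac{Z^6}{(1-|Z|)^2}\Big]\leq\frac cd.
\]
For $1\leq t\leq5$, Jensen's inequality for the probability density $F$ gives $a_t\leq a_6^{t/6}\leq cd^{-1/6}$. This proves \eqref{E:energy}.
\end{proof}

We turn to the field. The next lemma is the usual Markov property.

\begin{lemma}\label{L:Markov} $(K\subset\Z^d$ finite, $x\notin K)$ Given $(\varphi_y)_{y\in K}$, the variable $\varphi_x$ is Gaussian, with a deterministic variance in $[1,g(0)]$ and with mean
\begin{equation}\label{E:mu}
\mu_x^K=\sum_{y\in K}P_x[H_K<\infty,\ X_{H_K}=y]\,\varphi_y.
\end{equation}
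\end{lemma}

\begin{proof}
By the strong Markov property of the walk, the covariance of $\varphi_x-\mu_x^K$ with $\varphi_z$ is the $P_x$-expected number of visits to $z$ strictly before $H_K$. This number is zero for $z\in K$, so $\varphi_x-\mu_x^K$ is independent of $(\varphi_y)_{y\in K}$. Its variance is then the value at $z=x$, which lies in $[1,g(0)]$.
\end{proof}

We record two consequences for the covariance matrix $G_K=(g(x,y))_{x,y\in K}$ of a finite set $K$. First, its determinant is a product of successive conditional variances, so
\begin{equation}\label{E:det}
\det G_K\geq1.
\end{equation}
Second, for $x\neq y$ in $K$, the coefficient of $\varphi_y$ in $\mu_x^{K\setminus\{x\}}$ equals $-(G_K^{-1})_{xy}/(G_K^{-1})_{xx}$, so $(G_K^{-1})_{xy}\leq0$. Hence the density $f$ of $(\varphi_x)_{x\in K}$ satisfies
\[
f(u\vee v)f(u\wedge v)\geq f(u)f(v)\quad\text{for all }u,v\in\R^K.
\]
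The FKG inequality, in the form given in \cite{KR}, states that increasing events are non-negatively correlated under any probability density with this property. The property is preserved when $f$ is multiplied by non-negative functions of single coordinates. Thus, for finite $K$ and $h\in\R$,
\begin{equation}\label{E:FKG}
\begin{split}
&\text{under $\PP[\,\cdot\mid\varphi<h\text{ on }K]$, increasing events that depend on}\\
&\text{finitely many coordinates are non-negatively correlated.}
\end{split}
\end{equation}

\section{Upper bound}\label{S:upper}

We first show that every crossing contains a thin set from a small family. We then bound the probability that the field is high on a given set, and sum over the family.

\subsection{Skeletons}

Let $b=d^2$. For $i\geq1$ define the jump length
\begin{equation}
r_i=(2b)^v,\quad\text{where $b^v$ is the largest power of $b$ dividing $i$}.
\end{equation}
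If an interval $I$ of positive integers contains no multiple of $b^v$, then it contains at most $b^{v-u}$ multiples of $b^u$ for each $u<v$. For such $I$,
\begin{equation}\label{E:ruler}
\sum_{i\in I}r_i\leq\sum_{0\leq u<v}b^{v-u}(2b)^u=(2b)^v-b^v.
\end{equation}
An \emph{$n$-skeleton} is a sequence $(x_1,\dots,x_n)$ in $\Z^d$ such that
\begin{equation}\label{E:skeleton}
|x_{i+1}-x_i|_1=r_i\quad\text{and}\quad|x_j-x_i|_1\geq r_i,\quad\text{for all }1\leq i<j\leq n.
\end{equation}

\begin{lemma}\label{L:skeleton} $(d\geq3$, $q\geq0$ an integer, $n=b^q)$
\begin{itemize}
\item[\textup{i)}] A nearest-neighbor path whose endpoints are at $\ell^1$-distance at least $(2b)^q$ contains an $n$-skeleton starting at its first vertex.
\item[\textup{ii)}] The points of an $n$-skeleton are distinct and form a thin set.
\item[\textup{iii)}] There are at most $\big(2d\,(5d^2)^{2/d}\big)^n$ $n$-skeletons with a given first point.
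\end{itemize}
\end{lemma}

\begin{proof}
i) We may assume that the path is self-avoiding. Let $x_1$ and $z$ be its first and last vertices. For $i=1,\dots,n-1$ in turn, let $x_{i+1}$ be the last vertex of the path within distance $r_i$ of $x_i$. By \eqref{E:ruler}, $r_1+\dots+r_i<(2b)^q$, so $|z-x_i|_1>r_i$. Hence $x_{i+1}\neq z$, and $x_{i+1}$ is at distance exactly $r_i$ from $x_i$. It comes after $x_i$ on the path, and all later vertices are at distance greater than $r_i$ from $x_i$. This gives \eqref{E:skeleton}.

ii) Let $i<j$, and choose $v\geq0$ with $b^v\leq j-i<b^{v+1}$. Let $l$ be the smallest multiple of $b^v$ in $[i,j)$. Then $r_l\geq(2b)^v$, and \eqref{E:ruler} applies to $[i,l)$. Therefore
\[
|x_j-x_i|_1\geq|x_j-x_l|_1-|x_l-x_i|_1\geq(2b)^v-\big((2b)^v-b^v\big)=b^v>\frac{j-i}b.
\]
So the points are distinct, and at most $2bt$ of them lie within distance $t\geq1$ of a given one.

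iii) Given $x_i$, there are $2d$ choices for $x_{i+1}$ if $r_i=1$. If $r_i=(2b)^u$ with $u\geq1$, there are at most $(2r_i+1)^d\leq(5b)^{ud}$ choices, and this case occurs for at most $nb^{-u}$ indices $i$. Since $\sum_{u\geq1}ub^{-u}\leq2/b$, the total is at most $(2d)^n(5b)^{2dn/b}$.
\end{proof}

\subsection{High values on a given set}

Recall the function $\psi$ from \eqref{E:tail}.

\begin{lemma}\label{L:cost} $(h>0$, $K\subset\Z^d$, $|K|=n\geq1)$
\begin{equation}
\PP[K\subset E^{\geq h}]\leq\psi(h)^n\exp\Big\{\frac{h^2}2\big(\En(K)-n\big)\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $G=G_K$ and let $\mathbf 1=(1,\dots,1)\in\R^K$. For $u\in\R^K$, expanding the inequality $\langle u-hG\mathbf 1,G^{-1}(u-hG\mathbf 1)\rangle\geq0$ gives $\langle u,G^{-1}u\rangle\geq2h\sum_xu_x-h^2\En(K)$. By \eqref{E:det}, the density of $(\varphi_x)_{x\in K}$ at $u$ is thus at most
\[
(2\pi)^{-n/2}\exp\Big\{\frac{h^2}2\En(K)-h\sum_{x\in K}u_x\Big\}.
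\]
Integrating over $[h,\infty)^K$ gives the claim.
\end{proof}

\subsection{D\'enouement}

\begin{proposition}\label{P:upper}
Let $h=h(d)>0$ satisfy $h^2=O(\log d)$ and $\limsup_{d\to\infty}2d\,\psi(h)<1$. Then $h_{**}(d)\leq h(d)$ for all large $d$.
\end{proposition}

\begin{proof}
Set
\[
\kappa=2d\,\psi(h)\cdot(5d^2)^{2/d}\cdot\exp\{c_0h^2d^{-1/6}/2\}.
\]
The last two factors tend to $1$, so $\kappa<1$ for all large $d$. Fix such a $d\geq9$. Given $L\geq1$, choose $q$ with $(2b)^q\leq L<(2b)^{q+1}$, and let $n=b^q$. Since $2b\leq b^2$, we have $n\geq\sqrt L/b$.

By Lemma \ref{L:skeleton} i), a path from $B(0,L)$ to $S(0,2L)$ contains an $n$-skeleton starting in $B(0,L)$. By Lemma \ref{L:skeleton} ii) and Lemmas \ref{L:energy} and \ref{L:cost}, a given $n$-skeleton lies in $E^{\geq h}$ with probability at most $(\psi(h)\exp\{c_0h^2d^{-1/6}/2\})^n$. Summing over skeletons with Lemma \ref{L:skeleton} iii), we get
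\begin{equation}\label{E:crossing}
\PP[\cross]\leq(2L+1)^d\kappa^n\leq(2L+1)^d\kappa^{\sqrt L/b}.
\end{equation}
The right-hand side tends to $0$ as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:upper}]
By \eqref{E:g0}, $2\log d\leq\has^2\leq c\log d$. In particular $2d\,\psi(\has)\leq(\pi\log d)^{-1/2}$, which tends to $0$. Proposition \ref{P:upper} gives $h_{**}(d)\leq\has(d)$ for all large $d$.
\end{proof}

\section{Lower bound}\label{S:lower}

The dependence is removed in Subsection \ref{S:dom}, and the remaining problem about independent percolation is solved in Subsection \ref{S:greedy}. We say that a random subset of $U\subset\Z^d$ \emph{dominates Bernoulli$(p)$ on $U$} if it can be coupled to contain the open sites of Bernoulli site percolation on $U$ with parameter $p$.

\subsection{Comparison with independent percolation}\label{S:dom}

\begin{proposition}\label{P:dom} $(h>0$, $0<\delta<1$, $U\subset\Z^d)$ Assume that $g(0)\leq2$ and that
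\begin{equation}\label{E:escape}
P_x[\widetilde H_U=\infty]\geq\delta\quad\text{for all }x\in U.
\end{equation}
Then $E^{\geq h}\cap U$ dominates Bernoulli$(\Psi(h+\eta))$ on $U$, where $\eta=2\delta^{-1}e^{-\delta^2h^2/4}$.
\end{proposition}

\begin{proof}
It is enough to show that
\begin{equation}\label{E:onesite}
\PP[\varphi_x\geq h\mid\varphi<h\text{ on }K,\ \varphi\geq h\text{ on }K']\geq\Psi(h+\eta)
\end{equation}
for all disjoint finite $K,K'\subset U$ and all $x\in U\setminus(K\cup K')$. Indeed, the coupling is then obtained in the standard way, by enumerating $U$ and sampling the variables $1\{\varphi_x\geq h\}$ one after the other from independent uniform variables. Let $\QQ=\PP[\,\cdot\mid\varphi<h\text{ on }K]$. By \eqref{E:FKG}, the left-hand side of \eqref{E:onesite} is at least $\QQ[\varphi_x\geq h]$.

For $y\in K\cup\{x\}$, let $\mu_y$ and $\sigma_y^2\in[1,2]$ be the conditional mean and variance of $\varphi_y$ under $\PP$, given the field on $K\setminus\{y\}$. By \eqref{E:mu} and \eqref{E:escape}, $\mu_y$ is a linear combination of the $\varphi_z$, $z\in K\setminus\{y\}$, with non-negative coefficients of sum at most $1-\delta$. Let $M$ be the smallest non-negative number such that $\EQ[\varphi_z]\geq-M$ for all $z\in K$. Then
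\begin{equation}\label{E:mubounds}
\mu_y\leq(1-\delta)h\quad\QQ\text{-a.s.},\qquad\text{and}\qquad\EQ[\mu_y]\geq-(1-\delta)M.
\end{equation}

We claim that $M\leq\eta$. Let $y\in K$. Under $\QQ$ and given the field on $K\setminus\{y\}$, the variable $\varphi_y$ has law $\mathcal N(\mu_y,\sigma_y^2)$ conditioned to be less than $h$. Put $s=(h-\mu_y)/\sigma_y$, so that $s\geq\delta h/\sqrt2$ by \eqref{E:mubounds}. The mean of this conditioned law is
\[
\mu_y-\frac{\sigma_y\,e^{-s^2/2}}{\sqrt{2\pi}\,(1-\Psi(s))}\geq\mu_y-2e^{-\delta^2h^2/4}=\mu_y-\delta\eta.
\]
Taking expectations gives $\EQ[\varphi_y]\geq-(1-\delta)M-\delta\eta$ for every $y\in K$. Thus $M\leq(1-\delta)M+\delta\eta$, and the claim follows.

Finally, $h-\mu_x>0$ holds $\QQ$-a.s., $\sigma_x\geq1$, and $\Psi$ is decreasing and convex on $[0,\infty)$. By Jensen's inequality and \eqref{E:mubounds},
\[
\QQ[\varphi_x\geq h]=\EQ\Big[\Psi\Big(\frac{h-\mu_x}{\sigma_x}\Big)\Big]\geq\EQ[\Psi(h-\mu_x)]\geq\Psi(h-\EQ[\mu_x])\geq\Psi(h+\eta).\qedhere
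\]
\end{proof}

\begin{corollary}\label{C:dom} $(0<\delta\leq1/4$ fixed, $k=\lfloor(1-2\delta)d\rfloor)$ If $h=h(d)\to\infty$, then for all large $d$ the set $E^{\geq h}\cap\Z^k$ dominates Bernoulli$(p)$ on $\Z^k$, where $p=p(d)\sim\Psi(h)$.
\end{corollary}

\begin{proof}
We compute the escape probability as in \cite[Lemma 1.1]{RS}. The vector of the last $d-k$ coordinates of the walk, observed when it moves, is a simple random walk on $\Z^{d-k}$, independent of the times of these moves. Its probability of never returning to its starting point is the reciprocal of the Green function of $\Z^{d-k}$ at the origin. By \eqref{E:g0} in dimension $d-k$, this is at least $1/2$ for large $d$. The first step of $X$ changes one of these coordinates with probability $(d-k)/d\geq2\delta$. Hence \eqref{E:escape} holds for $U=\Z^k$. Also $g(0)\leq2$ for large $d$, so Proposition \ref{P:dom} applies. Since $h\eta\to0$, \eqref{E:shift} gives $\Psi(h+\eta)\sim\Psi(h)$.
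\end{proof}

\subsection{Constructing an infinite cluster}\label{S:greedy}

Recall that the critical parameter of site percolation on $\Z^2$ satisfies $p_c(\Z^2)<1$, see \cite{Gr}.

\begin{lemma}\label{L:slab} $(m\geq1$, $0<p<1)$ If $me^{-pm}<1-p_c(\Z^2)$, then Bernoulli site percolation with parameter $p$ on $\Z^2\times\{0,1\}^{3m}$ almost surely has an infinite cluster.
\end{lemma}

\begin{proof}
For $v\in\Z^2$, let $\mathbb H_v=\{v\}\times\{0,1\}^{3m}$. Given a set $T$ of $m$ sites of $\mathbb H_v$, a \emph{trial from $T$} looks for an open path $y_1,\dots,y_m$ in $\mathbb H_v$ with $y_1\in T$ and $|y_j-y_1|_1=j-1$. All choices below are made by fixed deterministic rules.

First inspect the sites of $T$, and let $y_1$ be an open one. Suppose that $y_1,\dots,y_j$ have been found, with $j<m$. The site $y_j$ has $3m-(j-1)\geq2m$ neighbors in $\mathbb H_v$ at distance $j$ from $y_1$. Inspect $m$ of them that are not in $T$, and let $y_{j+1}$ be an open one. The trial fails if at some stage all $m$ inspected sites are closed. No site is inspected twice, so the trial succeeds with probability
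\[
\rho=\big(1-(1-p)^m\big)^m\geq1-me^{-pm}>p_c(\Z^2).
\]

Now run a trial in $\mathbb H_0$ from any set of $m$ sites. As long as possible, choose neighbors $v,w\in\Z^2$ such that the trial in $\mathbb H_v$ has succeeded and no trial has been run in $\mathbb H_w$. Run a trial in $\mathbb H_w$ from the translate to $\mathbb H_w$ of the path found in $\mathbb H_v$. If it succeeds, the first site of the new path is adjacent to the old path. Hence all the paths found belong to one open cluster.

Each trial inspects only its own hypercube, so it succeeds with conditional probability $\rho$ given the past. The outcomes therefore have the same law as those of the exploration of the cluster of the origin in site percolation on $\Z^2$ with parameter $\rho$. Since $\rho>p_c(\Z^2)$, infinitely many trials succeed with positive probability. Kolmogorov's zero-one law completes the proof.
\end{proof}

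\begin{proof}[Proof of Theorem \ref{T:lower}]
By monotonicity we may assume that $\varepsilon<1$. Apply Corollary \ref{C:dom} with $\delta=1/4$ and $h=(1-\varepsilon)\has$. Then $k=\lfloor d/2\rfloor$, and by \eqref{E:tail} and \eqref{E:g0},
\[
p=d^{-(1-\varepsilon)^2+o(1)}\geq d^{-1+\varepsilon}\quad\text{for large }d.
\]
Let $m=\lfloor d/7\rfloor$, so that $me^{-pm}\to0$. For large $d$ we have $3m+2\leq k$, so the set $\Z^2\times\{0,1\}^{3m}\times\{0\}^{d-2-3m}$ is contained both in $\Z^k$ and in $\Z^2\times\{0,1\}^{d-2}$. Lemma \ref{L:slab} now gives \eqref{E:slab}. By translation invariance, \eqref{E:slab} implies that $\PP[0\stackrel{\geq h}{\longleftrightarrow}\infty]>0$, and so $h_*(d)\geq(1-\varepsilon)\has(d)$ for $d\geq c(\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:density}]
Since $h_*\leq h_{**}$, Theorems \ref{T:upper} and \ref{T:lower} give $h_*/\sqrt{g(0)}\sim\sqrt{2\log d}$. By \eqref{E:tail}, $\PP[\varphi_0\geq h_*]=\Psi(h_*/\sqrt{g(0)})=d^{-1+o(1)}$.
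\end{proof}

The results of \cite{DR} are now proved. Kesten's theorem enters only in the following refinement.

\begin{proof}[Proof of Theorem \ref{T:sharp}]
For fixed $\lambda>0$ and large $d$, define $h_\lambda>0$ by
\[
h_\lambda^2=2\log d-\log\log d-\log(\pi\lambda^2).
\]
Then $\Psi(h_\lambda)\sim\psi(h_\lambda)\sim\lambda/(2d)$. By \eqref{E:g0} and \eqref{E:shift}, also
\begin{equation}\label{E:hlambda}
\PP[\varphi_0\geq h_\lambda]=\Psi\big(h_\lambda/\sqrt{g(0)}\big)\sim\frac\lambda{2d}.
\end{equation}
If $\lambda<1$, then $h_{**}\leq h_\lambda$ for large $d$ by Proposition \ref{P:upper}. If $\lambda>1$, choose $\delta\in(0,1/4]$ with $\lambda(1-2\delta)>1$, and apply Corollary \ref{C:dom} at level $h_\lambda$. Since $2kp\to\lambda(1-2\delta)>1$, \eqref{E:Kesten} shows that $p>p_c(\Z^k)$, and hence $h_*\geq h_\lambda$, for large $d$. Letting $\lambda$ tend to $1$ from either side and using \eqref{E:hlambda}, we obtain \eqref{E:sharp} for both $h_*$ and $h_{**}$.
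\end{proof}

\begin{remark}
Skeletons also apply to the vacant set $\mathcal V^u$ of random interlacements, whose law is given by $P[K\subset\mathcal V^u]=e^{-u\,\mathrm{cap}(K)}$ for finite $K$. The variational formula for the capacity gives $\mathrm{cap}(K)\geq|K|^2/\En(K)$. Using this in place of Lemma \ref{L:cost}, one obtains \eqref{E:crossing} for crossings in $\mathcal V^u$, with some $\kappa<1$, as soon as
\[
u>(1+c_0d^{-1/6})\log\big(2d\,(5d^2)^{2/d}\big)=\log(2d)+o(1).
\]
This recovers the upper bound $(1+o(1))\log d$ of \cite{S2} on the critical parameter of $\mathcal V^u$.\hfill$\square$
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{ABS} N. Alon, I. Benjamini and A. Stacey. Percolation on finite graphs and isoperimetric inequalities. \emph{Ann. Probab.} 32 (2004), 1727--1745.

\bibitem{BLM} J. Bricmont, J. L. Lebowitz and C. Maes. Percolation in strongly correlated systems: the massless Gaussian field. \emph{J. Stat. Phys.} 48 (1987), 1249--1268.

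\bibitem{CLN} A. Chiarini, Z. Liu and M. Nitzschner. Phase transition for strongly correlated percolation models on supercritical Bernoulli clusters. arXiv:2609.08882 (2026).

\bibitem{DPR} A. Drewitz, A. Pr\'evost and P.-F. Rodriguez. The sign clusters of the massless Gaussian free field percolate on $\Z^d$, $d\geq3$ (and more). \emph{Comm. Math. Phys.} 362 (2018), 513--546.

\bibitem{DR} A. Drewitz and P.-F. Rodriguez. High-dimensional asymptotics for percolation of Gaussian free field level sets. \emph{Electron. J. Probab.} 20 (2015), no. 47, 1--39. arXiv:1310.1041.

\bibitem{DGRS} H. Duminil-Copin, S. Goswami, P.-F. Rodriguez and F. Severo. Equality of critical parameters for percolation of Gaussian free field level sets. \emph{Duke Math. J.} 172 (2023), 839--913.

\bibitem{GPS} P. A. Gomes, A. Pereira and R. Sanchis. Upper bounds for critical probabilities in Bernoulli percolation models. arXiv:2106.10388 (2021).

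\bibitem{GRS} S. Goswami, P.-F. Rodriguez and F. Severo. On the radius of Gaussian free field excursion clusters. \emph{Ann. Probab.} 50 (2022), 1675--1724.

\bibitem{Gr} G. Grimmett. \emph{Percolation}, second edition. Springer, 1999.

\bibitem{GM} G. R. Grimmett and J. M. Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} 430 (1990), 439--457.

\bibitem{HHS} M. Heydenreich, R. van der Hofstad and A. Sakai. Mean-field behavior for long- and finite range Ising model, percolation and self-avoiding walk. \emph{J. Stat. Phys.} 132 (2008), 1001--1049.

\bibitem{KR} S. Karlin and Y. Rinott. Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions. \emph{J. Multivariate Anal.} 10 (1980), 467--498.

\bibitem{KLS} T. Kennedy, E. H. Lieb and B. S. Shastry. The $XY$ model has long-range order for all spins and all dimensions greater than one. \emph{Phys. Rev. Lett.} 61 (1988), 2582--2584.

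\bibitem{Ke} H. Kesten. Asymptotics in high dimensions for percolation. In \emph{Disorder in Physical Systems}, Oxford University Press, 1990, 219--240.

\bibitem{LS} J. L. Lebowitz and H. Saleur. Percolation in strongly correlated systems. \emph{Physica A} 138 (1986), 194--205.

\bibitem{Lu} T. Lupu. From loop clusters and random interlacements to the free field. \emph{Ann. Probab.} 44 (2016), 2117--2146.

\bibitem{Ra} B. R\'ath. A short proof of the phase transition for the vacant set of random interlacements. \emph{Electron. Commun. Probab.} 20 (2015), no. 3. arXiv:1407.8460.

\bibitem{RS} P.-F. Rodriguez and A.-S. Sznitman. Phase transition and level-set percolation for the Gaussian free field. \emph{Comm. Math. Phys.} 320 (2013), 571--601.

\bibitem{S1} A.-S. Sznitman. A lower bound on the critical parameter of interlacement percolation in high dimension. \emph{Probab. Theory Related Fields} 150 (2011), 575--611.

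\bibitem{S2} A.-S. Sznitman. On the critical parameter of interlacement percolation in high dimension. \emph{Ann. Probab.} 39 (2011), 70--103.

\end{thebibliography}

\end{document}
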